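\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\def\PP{{\mathbf P}}
\def\CC{{\mathbf C}}
\def\ZZ{{\mathbf Z}}
\def\OO{{\mathcal O}}
\def\R{\mathbf{R}}
\def\D{\mathbf{D}}
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\def\J{\mathcal{J}}
\def\Pic{{\rm Pic}}
\def\Aut{{\rm Aut}}
\def\Alb{{\rm Alb}}
\def\Hom{{\rm Hom}}
\def\Ext{{\rm Ext}}
\def\rk{{\rm rk}\,}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Non-vanishing loci of Fourier-Mukai partners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\setlength{\parskip}{.09 in}

\maketitle

\section{The conjecture and the main results}

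This note concerns Popa's conjecture that the cohomological support loci of the canonical bundle are derived invariants. We prove it in every dimension for all equivalences whose kernel is a sheaf, and more generally under a numerical condition on the kernel. We also show that the corresponding statement for the other bundles of holomorphic forms is false, already for threefolds.

Throughout, $X$ and $Y$ are smooth projective complex varieties of dimension $n\ge 1$, and $\D(X)$ is the bounded derived category of coherent sheaves on $X$. For a coherent sheaf $\F$ on $X$ we consider the reduced closed subsets
$$V^i_m(\F) := \{\alpha ~|~ h^i(X,\F\otimes\alpha)\ge m\}\subseteq \Pic^0(X), \qquad V^i(\F):=V^i_1(\F).$$

\begin{conjecture}[Popa \cite{popa}]\label{conj}
If $\D(X)\simeq\D(Y)$, then $V^i(\omega_X)\simeq V^i(\omega_Y)$ for all $i\ge 0$.
\end{conjecture}

The conjecture grew out of the question whether Hodge numbers are derived invariants. That question has a positive answer up to dimension four \cite{PS}, \cite{abuaf1}, \cite{antieau}, and in every dimension for $h^{1,0}$ \cite{PS} and $h^{2,0}$ \cite{abuaf2}. On Conjecture \ref{conj} itself the following is known.

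\noindent
$\bullet$~\,\,It holds for surfaces \cite{popa}. It also holds for $i=0$, and for large classes of threefolds \cite{lombardi}.

\noindent
$\bullet$~\,\,For the components through the origin it holds when $i=0,1,n-1,n$, and in general it would follow from the invariance of the numbers $h^{0,q}$ \cite{lombardi}, \cite{LP}.

\noindent
$\bullet$~\,\,It holds for varieties of maximal Albanese dimension \cite{CP}.

We make no assumption on the varieties, and put a condition on the equivalence instead. An equivalence is a Fourier-Mukai transform $\Phi_\E:\D(X)\to\D(Y)$, with $\E\in\D(X\times Y)$. The transform $\Psi_\E:\D(Y)\to\D(X)$ with the same kernel is then an equivalence as well.

\begin{definition}
The kernel $\E$ is \emph{non-degenerate} if there are line bundles $L$ on $X$ and $M$ on $Y$ such that $\Phi_\E(L)$ and $\Psi_\E(M)$ have nonzero rank.
\end{definition}

By \cite{GL} and \cite{simpson}, each $V^i_m(\omega_X)$ is a finite union of torsion translates of abelian subvarieties. The subgroup $\Gamma_X\subseteq\Pic^0(X)$ generated by all the $V^i(\omega_X)$ is therefore a closed algebraic subgroup, possibly disconnected.

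\begin{theorem}\label{main}
Suppose that $X$ and $Y$ are related by an equivalence with non-degenerate kernel, or by a chain of such equivalences. Then there is an isomorphism of algebraic groups $\psi:\Gamma_Y\to\Gamma_X$ such that
$$h^i(Y,\omega_Y\otimes\beta)=h^i(X,\omega_X\otimes\psi(\beta)) \,\,\,\,{\rm for~all~} i {\rm ~and~all~}\beta\in\Gamma_Y.$$
In particular $V^i_m(\omega_X)\simeq V^i_m(\omega_Y)$ for all $i\ge0$ and $m\ge 1$.
\end{theorem}

\begin{corollary}\label{cases}
The conclusion of Theorem \ref{main}, and hence Conjecture \ref{conj}, holds for an equivalence $\Phi_\E:\D(X)\to\D(Y)$ in each of the following cases:

\noindent
(i) $\E$ is a sheaf, or more generally its nonzero cohomology sheaves lie in degrees of the same parity.

\noindent
(ii) $\Phi_\E$ takes some skyscraper sheaf $\OO_x$ to a shift of a skyscraper sheaf $\OO_y$.

\noindent
(iii) $n\le 4$.
\end{corollary}

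Case (i) covers every equivalence given by the universal family on a fine moduli space of sheaves.

By Serre duality and the Hodge symmetry $h^q(\Omega^p_X\otimes\alpha)=h^p(\Omega^q_X\otimes\alpha^{-1})$, Theorem \ref{main} applies to $V^q(\Omega^p_X)$ whenever $(p,q)$ lies on the boundary of the Hodge diamond. Since the Hodge numbers are expected to be invariant, one might expect the loci to be invariant in the interior too. This fails at every interior position. It is not even preserved whether such a locus is empty.

\begin{theorem}\label{counter}
Each of the following occurs for a pair $X$, $Y$ related by an equivalence whose kernel is a sheaf.

\noindent
(i) The dimension is any given $n\ge3$, and for all $0<p,q<n$ the locus $V^q(\Omega^p_X)$ consists of four points, while $V^q(\Omega^p_Y)$ consists of six points.

\noindent
(ii) The dimension is five, $V^1(\Omega^3_X)=\emptyset$, and $V^1(\Omega^3_Y)\neq\emptyset$.

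\noindent
(iii) The dimension is six, $V^1(\Omega^4_X)=\emptyset$, and $V^1(\Omega^4_Y)$ has any given dimension $g\ge2$.
\end{theorem}

Thus, for $n\ge 3$, \emph{the locus $V^q(\Omega^p)$ is preserved by all equivalences of $n$-folds given by sheaves if and only if $(p,q)$ lies on the boundary of the Hodge diamond.}

Two things are not proved here. Conjecture \ref{conj} is left open for partners of dimension at least five that cannot be joined by non-degenerate kernels, if any exist. Also, Theorem \ref{counter} does not disprove the invariance of Hodge numbers, since the discrepancies occur away from the origin of $\Pic^0$.

The proof of Theorem \ref{main}, in \S2, starts from an observation of Abuaf \cite{abuaf1}: if some $\Phi_\E(L)$ has nonzero rank, then the trace embeds $H^*(Y,\OO_Y)$ into $H^*(X,\OO_X)$. The difficulty in adding twists is that an equivalence may turn a line bundle in $\Pic^0$ into an automorphism. Earlier work excludes this on the loci under study. We allow it, and obtain the isomorphism by counting torsion points. The same phenomenon produces the examples in \S3. Some consequences are collected in \S4.

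\section{A proof of Conjecture \ref{conj} for non-degenerate kernels}

Let $\Phi:\D(X)\to\D(Y)$ be an equivalence. A pair $(\varphi,\alpha)\in\Aut^0(X)\times\Pic^0(X)$ acts on $\D(X)$ by $A\mapsto\alpha\otimes\varphi_*A$. By a theorem of Rouquier (\cite{rouquier} Th\'eor\`eme 4.18; see also \cite{PS} Lemma 3.1), conjugation by $\Phi$ defines an isomorphism of algebraic groups
$$\Aut^0(X)\times\Pic^0(X)\simeq\Aut^0(Y)\times\Pic^0(Y).$$
For $\beta\in\Pic^0(Y)$, let $(\varphi_\beta,\alpha_\beta)$ be the pair corresponding to $({\rm id}_Y,\beta)$. Fix a line bundle $L$ on $X$, and set
$$\psi:\Pic^0(Y)\longrightarrow\Pic^0(X),\qquad \psi(\beta):=\alpha_\beta\otimes\varphi_{\beta*}L\otimes L^{-1}.$$
This is a morphism of abelian varieties preserving the origin, hence a homomorphism. By construction
\begin{equation}\label{twist}
\Phi(L\otimes\psi(\beta))\simeq\Phi(L)\otimes\beta.
\end{equation}

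\begin{proposition}\label{inequality}
Assume that $\rk\Phi(L)\ne0$. Then for all $\alpha\in\Pic^0(X)$ and all integers $q$ and $k$,
$$\sum_{\beta\in\psi^{-1}(\alpha)}h^q(Y,\omega_Y^{\otimes k}\otimes\beta)\le h^q(X,\omega_X^{\otimes k}\otimes\alpha).$$
\end{proposition}

\begin{proof}
Put $P=\Phi(L)$, $Q=\Phi(L\otimes\alpha)$ and $\mathcal H=\R\mathcal Hom(P,Q)\in\D(Y)$. Let $\beta_1,\ldots,\beta_s$ be distinct points of $\psi^{-1}(\alpha)$. By (\ref{twist}) there are isomorphisms $P\otimes\beta_j\simeq Q$, and so
$$\mathcal H\simeq\R\mathcal Hom(P,P)\otimes\beta_j \,\,\,\,{\rm for~each~} j.$$
The identity of $P$ and the trace then give morphisms $u_j:\beta_j\to\mathcal H$ and $v_j:\mathcal H\to\beta_j$. The composition $v_j\circ u_j$ is multiplication by $\rk P\neq 0$. For $l\ne j$ we have $v_l\circ u_j=0$, because $\Hom(\beta_j,\beta_l)=0$. Hence $\beta_1\oplus\cdots\oplus\beta_s$ is a direct summand of $\mathcal H$. Since $\Phi$ commutes with Serre functors,
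$$H^q(Y,\mathcal H\otimes\omega_Y^{\otimes k})\simeq\Ext^q(P,Q\otimes\omega_Y^{\otimes k})\simeq H^q(X,\omega_X^{\otimes k}\otimes\alpha),$$
and the inequality follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It suffices to treat a single non-degenerate kernel $\E$. The construction above, applied to $(\Phi_\E,L)$ and to $(\Psi_\E,M)$, gives homomorphisms
$$\psi:\Pic^0(Y)\to\Pic^0(X) \,\,\,\,{\rm and}\,\,\,\, \psi':\Pic^0(X)\to\Pic^0(Y),$$
both satisfying Proposition \ref{inequality}. By Serre duality we may work with $h^q(X,\alpha)$ in place of $h^i(X,\omega_X\otimes\alpha)$. Let
$$V_X:=\{\alpha\in\Pic^0(X) ~|~ H^*(X,\alpha)\ne0\},$$
a set which generates $\Gamma_X$, and define $V_Y$ similarly. The symbol $[N]$ will denote the subset of $N$-torsion points.

\noindent
\emph{Step 1: torsion points.} For every $N\ge1$ and every $q$, Proposition \ref{inequality} gives
$$\sum_{\beta\in\Pic^0(Y)[N]}h^q(Y,\beta)\le\sum_{\alpha\in\Pic^0(X)[N]}\,\,\sum_{\beta\in\psi^{-1}(\alpha)}h^q(Y,\beta)\le\sum_{\alpha\in\Pic^0(X)[N]}h^q(X,\alpha).$$
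Using $\psi'$, the last sum is at most the first, so both inequalities are equalities. The first equality says that a point of $V_Y$ whose image is $N$-torsion is itself $N$-torsion. The second says that
\begin{equation}\label{equality}
h^q(X,\alpha)=\sum_{\beta\in\psi^{-1}(\alpha)}h^q(Y,\beta) \,\,\,\,{\rm for~all~torsion~}\alpha.
\end{equation}
It follows that $\psi$ maps $V_Y[N]$ onto $V_X[N]$. In the same way $\psi'$ maps $V_X[N]$ onto $V_Y[N]$. These sets are finite, so both maps are bijections. A torsion point $\beta\in V_Y$ is therefore the only point of $V_Y$ lying over $\psi(\beta)$, and (\ref{equality}) becomes
\begin{equation}\label{pointwise}
h^q(Y,\beta)=h^q(X,\psi(\beta)) \,\,\,\,{\rm for~all~}q.
\end{equation}

\noindent
\emph{Step 2: the groups.} The finite groups generated by $V_Y[N]$ and $V_X[N]$ surject onto each other under $\psi$ and $\psi'$, so $\psi$ is an isomorphism between them.

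As $N$ varies, these groups exhaust the torsion subgroups of $\Gamma_Y$ and $\Gamma_X$. Indeed, write $V_X=\bigcup(t_j+B_j)$, with $t_j$ torsion points and $B_j$ abelian subvarieties. Then $\Gamma_X$ is generated by the $t_j$ and by $\sum B_j$. Moreover, the surjection of abelian varieties $\prod B_j\to\sum B_j$ is surjective on torsion points. The same applies to $Y$.

Thus $\psi$ maps the torsion subgroup of $\Gamma_Y$ bijectively onto that of $\Gamma_X$. Torsion points are dense in every closed subgroup of an abelian variety. Hence $\psi(\Gamma_Y)=\Gamma_X$ and $\Gamma_Y\cap\ker\psi=0$, so $\psi:\Gamma_Y\to\Gamma_X$ is an isomorphism of algebraic groups.

\noindent
\emph{Step 3: arbitrary points.} Fix $q$ and $m\ge1$. By Step 1, $\psi$ identifies the torsion points of the two sets
$$\{\beta ~|~ h^q(Y,\beta)\ge m\}\subseteq\Gamma_Y \,\,\,\,{\rm and}\,\,\,\, \{\alpha ~|~ h^q(X,\alpha)\ge m\}\subseteq\Gamma_X.$$
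Each set is the closure of its torsion points \cite{simpson}, so $\psi$ identifies the sets themselves. Hence (\ref{pointwise}) holds for all $\beta\in\Gamma_Y$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cases}]
We check that $\E$ is non-degenerate. Write $\E_x=\Phi_\E(\OO_x)$ and $\E_y=\Psi_\E(\OO_y)$. These objects are nonzero, and by base change
$$\rk\Phi_\E(L)=\chi(X,\E_y\otimes L),\qquad \rk\Psi_\E(M)=\chi(Y,\E_x\otimes M)$$
for any $x\in X$ and $y\in Y$.

In case (i), generic flatness shows that for general $y$ the cohomology sheaves of $\E_y$ lie in degrees of the same parity. Hence $\chi(\E_y\otimes L)\ne0$ for $L$ sufficiently ample. The same argument applies to $\E_x$.

In case (ii), $\E_x$ is a shift of $\OO_y$. Since $\Phi_\E^{-1}(\OO_y)\simeq\E_y^\vee\otimes\omega_X[n]$, the object $\E_y$ is a shift of $\OO_x$. Both ranks are then $\pm1$.

In case (iii) the existence of $L$ and $M$ goes back to Abuaf \cite{abuaf1}; here is a proof. By symmetry it suffices to find $L$. As $\Psi_\E$ is an equivalence, ${\rm ch}(\E_y)$ is nonzero in $H^*(X,\mathbf Q)$, and $\chi(\E_y,\E_y)=0$. Let $c={\rm ch}_k(\E_y)$ be the first nonzero component. If $\chi(\E_y\otimes L)=0$ for all $L$, then $c\cdot D_1\cdots D_{n-k}=0$ for all divisors $D_1,\ldots,D_{n-k}$. This is impossible for $k=0$ or $k=n$. It is impossible for $k=1$ by the Hodge index theorem, and for $k=n-1$ since numerical and homological equivalence agree for curves. There remains the case $n=4$, $k=2$. Then $c\cdot D$ is a numerically trivial curve class for every $D$, so $c$ is primitive. The Hodge-Riemann relations give $\chi(\E_y,\E_y)=\int_Xc^2>0$, a contradiction.
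\end{proof}

\section{A proof of Theorem \ref{counter}}

The examples are built from two isogenous elliptic surfaces. The equivalence exchanges a line bundle of order two with an involution that has fixed points. This is modeled on the Fricke duality of the threefolds $({\rm K3}\times E)/G$ in string theory \cite{PV}; see also \cite{BO} for equivariant categories of symplectic surfaces. We construct it directly.

\noindent
{\bf Two elliptic surfaces.}
Fix $d\ge1$. Let $f:S\to\PP^1$ and $T\to\PP^1$ be the relatively minimal elliptic surfaces with Weierstrass equations
$$S:~y^2=x(x^2+t^{2d}x+1),\qquad T:~y^2=x(x^2-2t^{2d}x+t^{4d}-4).$$
Let $\sigma\in\Aut(S)$ and $\tau\in\Aut(T)$ be the translations by the $2$-torsion sections $(0,0)$. In the coordinates $s=1/t$, $\xi=s^{2d}x$, $\eta=s^{3d}y$ at infinity, the equations read
$$\eta^2=\xi(\xi^2+\xi+s^{4d}),\qquad \eta^2=\xi\big((\xi-1)^2-4s^{4d}\big).$$
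We compute the discriminants, and check whether $(0,0)$ is the node of each singular Weierstrass fiber. This gives all singular fibers, together with the action of the involutions on them.

\noindent
$\bullet$~\,\,$S$ has a fiber of type $I_1$ over each root of $t^{4d}=4$, and a fiber of type $I_{8d}$ at infinity, which $\sigma$ rotates by half a turn. The fixed points of $\sigma$ are the $4d$ nodes of the $I_1$ fibers.

\noindent
$\bullet$~\,\,$T$ has a fiber of type $I_2$ over each root of $t^{4d}=4$, which $\tau$ rotates by half a turn, and a fiber of type $I_{4d}$ at infinity. The fixed points of $\tau$ are the $4d$ nodes of the fiber at infinity.

Both surfaces are simply connected and have topological Euler characteristic $12d$. On both, the forms $t^j\,dt\wedge dx/y$ with $0\le j\le d-2$ are a basis of $H^{2,0}$. We have $\omega_S\simeq f^*f_*\omega_S$, and $\sigma$ acts trivially on the line bundle $f_*\omega_S$.

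The isogeny $(x,y)\mapsto(y^2/x^2,\,y(1-x^2)/x^2)$ identifies the generic fiber of $T$ with that of $S/\sigma$, and the kernel of the dual isogeny is generated by $(0,0)$; see \cite{silverman} Example III.4.5. The minimal resolution of $S/\sigma$ is crepant, hence relatively minimal, so it is $T$.

Consequently $T$ parametrizes a flat family of distinct $\sigma$-invariant subschemes $Z_z\subset S$ of length two, for $z\in T$. These are the free orbits and the tangent directions at the fixed points. In both cases $H^0(\OO_{Z_z})$ is the regular representation of $\langle\sigma\rangle$. Invariant functions are thus constant on $Z_z$, so $Z_z$ is a subscheme of a fiber $F$ of $f$. Let
$$I_z\subset\OO_F$$
be its ideal in that fiber, viewed as a $\sigma$-equivariant sheaf on $S$. We have $\chi(I_z)=-2$. The $I_z$ form a flat family over $T$, given by the ideal of the universal subscheme in $T\times_{\PP^1}S$. Below, $\varepsilon$ is the nontrivial character of $\langle\sigma\rangle$, and $\Ext_\sigma$ is the invariant part of $\Ext_S$.

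\begin{lemma}\label{ideals}
(i) We have $\Hom_\sigma(I_z,I_z)=\CC$, and $\Ext^*_\sigma(I_z,I_{z'})=0$ for $z\ne z'$.

\noindent
(ii) For every $z\in T$ there is an equivariant isomorphism $I_z\otimes\varepsilon\simeq I_{\tau z}$.
\end{lemma}

\begin{proof}
(i) We may assume that $Z_z$ and $Z_{z'}$ lie in the same fiber $F$. Since $\omega_F$ is equivariantly trivial, $\Hom(I_z,\OO_F)$ is dual to $H^1(I_z)$. The latter is an extension of the trivial representation $H^1(\OO_F)$ by $H^0(\OO_{Z_z})/\CC\simeq\varepsilon$. So $\Hom_\sigma(I_z,\OO_F)$ is spanned by the inclusion. It follows that $\Hom_\sigma(I_z,I_{z'})$ is $\CC$ if $z=z'$, and $0$ otherwise.

For $z\ne z'$, Serre duality on $S$ now gives $\Ext^2_\sigma(I_z,I_{z'})=0$. The Euler characteristic of $\Ext^*_\sigma(I_z,I_{z'})$ is constant on $T\times T$, and it vanishes when the supports are disjoint. Hence $\Ext^1_\sigma(I_z,I_{z'})=0$ too.

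(ii) Suppose first that $F$ is smooth. Equivariant sheaves on $F$ are the same as sheaves on the elliptic curve $F/\sigma$. Under this correspondence $I_z$ becomes $\OO(-z)$, and $\OO_F\otimes\varepsilon$ becomes the line bundle of order two in the kernel of the dual isogeny. This proves the assertion for such $z$.

By semicontinuity, there is then a nonzero equivariant map $h:I_z\otimes\varepsilon\to I_{\tau z}$ for every $z\in T$. Both sheaves have rank one on each component of $F$ and the same Euler characteristic, so it suffices to show that $h$ is injective. This is clear if $F$ is irreducible.

Let $F$ be the cycle at infinity, and suppose that $h$ is not injective. Its kernel and its image are nonzero subsheaves of $\OO_F$, each supported on a proper $\sigma$-invariant subcurve. Such a subcurve $D$ is a disjoint union of at least two chains, because $\sigma$ is a half turn. A subsheaf of $\OO_F$ with support $D$ has finite colength in the ideal of the complementary subcurve. Each chain contributes $-1$ to the Euler characteristic of that ideal. So the kernel and the image both have $\chi\le-2$, contradicting $\chi(I_z)=-2$.
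\end{proof}

\noindent
{\bf The equivalence.}
Let $E$ be an elliptic curve, and let $\sigma$ act on it as a translation of order two. Put $E'=E/\sigma$, and let $\tau$ act on $E'$ as the translation by the nonzero point in the kernel of the dual isogeny. For $e\in E'$, let $I_e\subset\OO_E$ be the ideal of the orbit over $e$. As in the case of a smooth fiber, Lemma \ref{ideals} holds for the equivariant line bundles $I_e$ on $E$. The diagonal actions of $\sigma$ and $\tau$ are free, so we obtain smooth projective threefolds
$$X_0:=(E\times S)/\sigma,\qquad Y_0:=(E'\times T)/\tau.$$

We need one more symmetry. Choose $\zeta\ne1$ with $\zeta^{2d}=1$, and an odd integer $m\ge1$. Let $\rho$ act on $S$ and on $T$ by
$$\rho(t,x,y)=(\zeta t,\,x,\,\zeta^dy),$$
on $E$ by a translation of order $m$, and on $E'$ by the induced translation. These actions commute with $\sigma$, with $\tau$ and with the isogenies. In particular $\rho$ acts on $X_0$ and $Y_0$.

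\begin{proposition}\label{equivalence}
There is a sheaf $\mathcal P$ on $Y_0\times X_0$, with $(\rho\times\rho)^*\mathcal P\simeq\mathcal P$, which induces an equivalence $\D(Y_0)\simeq\D(X_0)$.
\end{proposition}

\begin{proof}
Put $W=E'\times T$. For $w=(e,z)\in W$, the equivariant sheaf $I_e\boxtimes I_z$ descends to a sheaf $J_w$ on $X_0$. These sheaves form a flat family $\J$ over $W$, and $\rho_*J_w\simeq J_{\rho w}$. Since $\varepsilon\otimes\varepsilon$ is trivial, Lemma \ref{ideals}(ii) gives $J_{\tau w}\simeq J_w$. Together with the K\"unneth formula it also gives, for $w'=(e',z')$,
\begin{align*}
\Ext^*_{X_0}(J_w,J_{w'})\simeq{}&\Ext^*_\sigma(I_e,I_{e'})\otimes\Ext^*_\sigma(I_z,I_{z'})\\
&\oplus\Ext^*_\sigma(I_e,I_{\tau e'})\otimes\Ext^*_\sigma(I_z,I_{\tau z'}).
\end{align*}
By Lemma \ref{ideals}(i), each $J_w$ is simple, and this space vanishes unless $w'\in\{w,\tau w\}$.

We now descend the family to $Y_0$. Let $C\subset X_0$ be the image of $\{0\}\times O$, where $O\subset S$ is the zero section. Since $I_z$ has rank zero and its first Chern class is that of a fiber, $\chi([J_w]\cdot[\OO_C])=1$. Also $\chi(J_w)=\frac12\chi(I_e)\chi(I_z)=2$. The class
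$$u:=\sum_{j=0}^{m-1}[\OO_{\rho^jC}]-\frac{m-1}{2}\,[\OO_{X_0}]\in K(X_0)$$
is thus $\rho$-invariant, and satisfies $\chi([J_w]\cdot u)=1$.

Consider a flat family $\mathcal G$ of sheaves of the form $J_w$ over a smooth projective base $B$. Let $\lambda(\mathcal G)\in\Pic(B)$ be the determinant of the pushforward of $[\mathcal G]\cdot u$ to $B$. Tensoring $\mathcal G$ by a line bundle $N$ from $B$ multiplies $\lambda(\mathcal G)$ by $N$. So we can always \emph{normalize} $\mathcal G$ to make $\lambda(\mathcal G)$ trivial. By cohomology and base change, two fiberwise isomorphic flat families of simple sheaves differ by a line bundle from $B$. If both are normalized, they are therefore isomorphic.

After normalizing $\J$, we get $(\tau\times{\rm id})^*\J\simeq\J$. As ${\rm End}(\J)=H^0(W,\OO_W)=\CC$, this isomorphism can be rescaled to an involution. So $\J$ descends to a sheaf $\mathcal P$ on $Y_0\times X_0$, flat over $Y_0$, which we normalize in turn. The family $(\rho\times\rho)^*\mathcal P$ is fiberwise isomorphic to $\mathcal P$. It is normalized because $u$ is $\rho$-invariant, so it is isomorphic to $\mathcal P$.

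The fibers of $\mathcal P$ over $Y_0$ are simple and pairwise orthogonal sheaves on a threefold. Moreover $J_w\otimes\omega_{X_0}\simeq J_w$, since $\omega_{X_0}$ is pulled back from $\PP^1$ and $J_w$ is supported on a fiber. By the criteria of Bondal-Orlov and Bridgeland (\cite{huybrechts} Propositions 7.1 and 7.11), $\mathcal P$ induces an equivalence.
\end{proof}

Now let $K$ be a smooth projective variety with an action of the finite cyclic group $\langle\rho\rangle$, such that the diagonal actions on $X_0\times K$ and $Y_0\times K$ are free. Set
\begin{equation}\label{quotients}
X:=(X_0\times K)/\rho,\qquad Y:=(Y_0\times K)/\rho.
\end{equation}
We use the following result of Ploog \cite{ploog}. If the kernel of an equivalence is invariant under the diagonal action of a finite cyclic group, then it can be linearized. The object induced from it to the product of the two groups is then the kernel of an equivalence of equivariant derived categories. Applied to $\mathcal P\boxtimes\OO_{\Delta_K}$, this shows that $X$ and $Y$ are related by an equivalence whose kernel is a sheaf.

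\noindent
{\bf The action on cohomology.}
Write $H^2(S)^-$ and $H^2(T)^-$ for the $(-1)$-eigenspaces of $\sigma$ and $\tau$. By the Lefschetz fixed point formula, each has dimension $(12d-4d)/2=4d$. Hence:

\noindent
$\bullet$~\,\,$H^2(S)^-$ has a basis given by the $4d$ differences of opposite components of the fiber at infinity.

\noindent
$\bullet$~\,\,$H^2(T)^-$ has a basis given by the differences of the two components of the $4d$ fibers of type $I_2$.

At infinity $\rho$ acts by $(s,\xi,\eta)\mapsto(\zeta^{-1}s,\xi,\eta)$. On both surfaces it fixes the identity component of that fiber pointwise, so it preserves every component and every node. In particular \emph{$\rho$ acts trivially on $H^2(S)^-$}. On the other hand, $\langle\rho\rangle$ permutes the $I_2$ fibers freely, so \emph{$H^2(T)^-$ is a multiple of the regular representation of $\langle\rho\rangle\subset\Aut(T)$}.

The fixed locus of $\rho$ lies over $0$ and $\infty$. The fiber over $0$ is smooth, and $\rho$ acts on it as $\zeta^d=\pm1$. The Lefschetz numbers of $\rho$ on $S$ and $T$ are therefore
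\begin{equation}\label{lefschetz}
8d+c \,\,\,\,{\rm and}\,\,\,\, 4d+c,
\end{equation}
where $c=0$ if $\zeta^d=1$, and $c=4$ if $\zeta^d=-1$.

\begin{proof}[Proof of Theorem \ref{counter}]
(i) Take $d=m=3$, let $\zeta$ be a primitive cube root of unity, and let $K$ be a point. Then (\ref{quotients}) reads
$$X=(E\times S)/G,\qquad Y=(E'\times T)/G',$$
where $G=\langle\sigma,\rho\rangle$ and $G'=\langle\tau,\rho\rangle$ are cyclic of order six, and act faithfully by translations on $E$ and $E'$.

By (\ref{lefschetz}), the $\zeta$-eigenspace of $\rho$ has dimension $(36-24)/3=4$ in $H^2(S)$, and $(36-12)/3=8$ in $H^2(T)$. In each case it has one dimension of type $(2,0)$ and one of type $(0,2)$. Both surfaces have $h^{1,1}=30$. Label a character by its values on the involution and on $\rho$. The multiplicities of the characters in $H^{1,1}$ are then:
$$\begin{array}{c|cccccc}
 &(1,1)&(1,\zeta)&(1,\zeta^2)&(-1,1)&(-1,\zeta)&(-1,\zeta^2)\\ \hline
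H^{1,1}(S)&14&2&2&12&0&0\\
H^{1,1}(T)&14&2&2&4&4&4
\end{array}$$
The rest of the cohomology of either surface involves only the first three characters.

A line bundle $\alpha\in\Pic^0(X)$ pulls back to $\alpha_E\boxtimes\OO_S$, with $\alpha_E\in\Pic^0(E)$. By the K\"unneth formula, all $H^q(X,\Omega^p_X\otimes\alpha)$ vanish unless $\alpha_E$ is trivial. The line bundles on $X$ with trivial pullback correspond to the six characters of $G$. They belong to $\Pic^0(X)$, since they come from $E/G$. For these line bundles, the groups $H^q(X,\Omega^p_X\otimes\alpha)$ are the isotypic components of $H^{p,q}(E\times S)$.

The group $G$ acts trivially on $H^*(E)$, and $H^{1,1}(S)$ is a K\"unneth summand of $H^{p,q}(E\times S)$ whenever $1\le p,q\le2$. By the table, $V^q(\Omega^p_X)$ then consists of four points. The same argument shows that $V^q(\Omega^p_Y)$ consists of six points.

For $n>3$, replace $X$ and $Y$ by their products with an abelian variety $A$ of dimension $n-3$. Twists that are nontrivial on $A$ have no cohomology, and $H^{1,1}(S)$ is a K\"unneth summand of $H^{p,q}(E\times A\times S)$ for all $0<p,q<n$. The count is thus unchanged.

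(ii) Take $d=m=1$ and $\zeta=-1$. Let $K$ be a K3 surface on which $\rho$ acts as an Enriques involution. Then (\ref{quotients}) defines fivefolds
$$X=(E\times S\times K)/\langle\sigma,\rho\rangle,\qquad Y=(E'\times T\times K)/\langle\tau,\rho\rangle.$$
Now $\rho$ acts trivially on $E$, and $\Pic^0(X)$ is pulled back from $E/\sigma$. As in (i), only the two line bundles given by the characters of $\langle\sigma\rangle$ contribute, and
$$\bigoplus_{\alpha\in\Pic^0(X)}H^q(X,\Omega^p_X\otimes\alpha)\simeq H^{p,q}(E\times S\times K)^{\rho}.$$
The analogous formula holds for $Y$.

By (\ref{lefschetz}), the Lefschetz number of $\rho$ on $S$ is $12=\dim H^*(S)$, so $\rho$ acts trivially on $H^*(S)$. Both $H^*(S)$ and $H^*(K)^\rho$ consist of classes of type $(k,k)$. Therefore
\begin{equation}\label{empty}
V^q(\Omega^p_X)=\emptyset \,\,\,\,{\rm for~} |p-q|\ge2.
\end{equation}
On the other hand, $\rho$ has the eigenvalue $-1$ both on $H^2(T)^-\subset H^{1,1}(T)$ and on $H^{2,0}(K)$. The product of two such eigenvectors is a $\rho$-invariant class of type $(3,1)$, so $V^1(\Omega^3_Y)\ne\emptyset$.

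(iii) Take the products of the fivefolds in (ii) with a curve $B$ of genus $g\ge2$. By (\ref{empty}) we have $V^1(\Omega^4_{X\times B})=\emptyset$. Since $H^0(B,\omega_B\otimes\gamma)\ne0$ for all $\gamma\in\Pic^0(B)$, the locus $V^1(\Omega^4_{Y\times B})$ contains $V^1(\Omega^3_Y)\times\Pic^0(B)$. It lies in two translates of $\Pic^0(B)$, so it has dimension $g$.
\end{proof}

\section{Further consequences}

\noindent
{\bf Refinements of Theorem \ref{main}.}
Let $\E$ be a non-degenerate kernel. Proposition \ref{inequality}, applied in both directions with $\alpha$ trivial, gives
$$h^q(X,\omega_X^{\otimes k})=h^q(Y,\omega_Y^{\otimes k}) \,\,\,\,{\rm for~all~} q,k\in\ZZ.$$
If $\beta$ lies on a component of some $V^i(\omega_Y)$ through the origin, then $\varphi_\beta={\rm id}_X$ by \cite{lombardi}; see also \cite{LP} \S3. On these components $\psi$ is therefore given by the Rouquier isomorphism. So Theorem \ref{main} also proves the more precise Conjecture 11 of \cite{LP} for such kernels.

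Caucci and Pareschi \cite{CP} proved that the cohomology ranks of the twists of $a_{X*}\omega_X$ are derived invariants, where $a_X:X\to\Alb(X)$ is the Albanese map. For non-degenerate kernels this extends to all higher direct images.

\begin{corollary}
In the setting of Theorem \ref{main}, for all $i$, $j$ and all $\beta\in\Gamma_Y$ we have
$$h^i\big(\Alb(Y),R^ja_{Y*}\omega_Y\otimes\beta\big)=h^i\big(\Alb(X),R^ja_{X*}\omega_X\otimes\psi(\beta)\big).$$
\end{corollary}

\begin{proof}
We may assume that there is a single equivalence $\Phi$. With $P=\Phi(L)$, consider the map
$$H^*(Y,\beta)\longrightarrow\Ext^*(P,P\otimes\beta)\simeq H^*(X,\psi(\beta)),\qquad b\mapsto{\rm id}_P\otimes b.$$
It is injective by the trace, hence bijective by Theorem \ref{main}. For $\beta$ trivial it is an isomorphism of graded algebras. For arbitrary $\beta\in\Gamma_Y$ it is a compatible isomorphism of graded modules. Apply this to $\beta^{-1}$ and use Serre duality. We find that $H^*(Y,\omega_Y\otimes\beta)$ and $H^*(X,\omega_X\otimes\psi(\beta))$ are isomorphic as graded modules over $\bigwedge^*H^1(\OO_Y)\simeq\bigwedge^*H^1(\OO_X)$.

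By Koll\'ar's decomposition \cite{kollar}, the first module is $\bigoplus_jM_j$, where $M_j$ has the group $H^i(\Alb(Y),R^ja_{Y*}\omega_Y\otimes\beta)$ in degree $i+j$. By \cite{LPS} Theorem 2.1, in the twisted form stated in \cite{CP} \S2, the module $M_j$ is generated in degree $j$. So $M_0\oplus\cdots\oplus M_j$ is the submodule generated by the elements of degree at most $j$. The same description holds on $X$, and the result follows by taking successive quotients.
\end{proof}

\noindent
{\bf Local systems and Albanese fibers.}
The threefolds in Theorem \ref{counter}(i) are fiber bundles over elliptic curves with simply connected fibers, so both have fundamental group $\ZZ^2$. A rank one local system on $X$ has no cohomology unless it is trivial on $E$, that is, unless it comes from a character of $G$. The same holds for $Y$. The table in \S3 then gives the following.

\begin{corollary}
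The cohomology jump loci of rank one local systems are not derived invariants. There are derived equivalent threefolds carrying exactly four, respectively six, rank one local systems with nonzero $H^2$.
\end{corollary}

Finally, one motivation in \cite{popa} is the expectation that derived partners have the same kinds of fibrations over irregular varieties, with maps onto abelian varieties as a possible exception. For irregular fibrations over a base of general type, Caucci and Lombardi \cite{CL} show that the general fibers of corresponding fibrations are derived equivalent. This fails over an abelian base.

\begin{corollary}
There are derived equivalent fivefolds whose Albanese maps are fiber bundles over elliptic curves, and whose Albanese fibers have different Hodge numbers and are not derived equivalent.
\end{corollary}

\begin{proof}
The fivefolds in Theorem \ref{counter}(ii) have irregularity one, and their Albanese maps are the projections to $E/\sigma$ and $E'/\tau$. The fibers are $(S\times K)/\rho$ and $(T\times K)/\rho$. By the computation in \S3, the first has $h^{p,q}=0$ for all $p\ne q$, while the second has $h^{3,1}\ne0$. Hence their Hochschild homologies differ.
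\end{proof}

\end{document}
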